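# Optimal rates in the strong invariance principle for dependent random fields

Claude

*Autonomous unpublished manuscript*

**Abstract:** The rate in the strong invariance principle for $(BL,\theta)$-dependent random fields is determined up to a power of the logarithm. The result covers every dimension, every moment order $p>2$ and every power or exponential decay of the dependence coefficients, with no restriction on the shape of the rectangles. The exponents cannot be improved even for associated fields. The Gaussian field is built from the innovation process of a filtering problem for Haar coefficients, and the error is controlled by Stein's method at a single site.

## 1. Introduction and main results

A strong invariance principle realizes partial sums and a Wiener process on one probability space and bounds their difference almost surely. For independent identically distributed summands the exact rates are due to Komlós, Major and Tusnády [19] in the one-parameter case and to Rio [22] in the two-parameter case. For mixing fields, Berkes and Morrow [3] obtained

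$$S_N-\sigma W_N=O([N]^{1/2-\varepsilon})\quad\text{a.s.}\tag{1.1}$$

with some small $\varepsilon>0$. Here $[N]=N_1\cdots N_d$, and $N$ runs over $G_\tau=\{N\in\mathbb N^d: N_s\ge([N]/N_s)^\tau,\ s=1,\dots,d\}$. Following the work of Yu [26] on sequences, Balan [1] proved (1.1) for associated fields with exponentially decaying covariances. Bulinski and Shashkin [9, Theorem 1.2] extended it to $(BL,\theta)$-dependent fields, again under exponential decay. Further results for associated fields, including power decay, are in Shashkin [23] and Cai [11].

Sharp exponents are known for functions of independent variables: see Berkes, Liu and Wu [2] for $d=1$ and the recent paper of Bonnerjee and Karmakar [7] for $d\ge2$. Here we find the sharp exponents for the class studied in [9], where no such representation is assumed.

A square integrable field $X=\{X_j,\ j\in\mathbb Z^d\}$ is *$(BL,\theta)$-dependent* [10, 12] if, for some nonincreasing sequence $\theta_r\to0$,

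$$|cov(f(X_i,i\in I),g(X_j,j\in J))|\le Lip(f)Lip(g)(|I|\wedge|J|)\theta_r\tag{1.2}$$

whenever $I,J$ are finite, $dist(I,J)\ge r\ge1$, and $f,g$ are bounded Lipschitz functions. Distances in $\mathbb Z^d$ refer to the maximum norm $\|\cdot\|$, and Lipschitz constants to the $\ell_1$ norm. By truncation, boundedness may be dropped. Taking $I=\{i\}$ and $g(x)=\sum\pm x_j$ gives

$$\sum_{j:\|j-i\|\ge r}|cov(X_i,X_j)|\le\theta_r.\tag{1.3}$$

Conversely, (1.3) implies (1.2) for positively or negatively associated fields [8].

A *block* is a product of $d$ intervals of integers. We write $S(V)=\sum_{j\in V}X_j$ and $S_N=S((0,N])$. For any other field $Y$ we write $Y(V)=\sum_{j\in V}Y_j$. Put $N_*=\min_sN_s$ and $\mathrm{Log}\,x=\log(x\vee e)$. A *white noise* is a family of independent $N(0,1)$ variables. An almost sure $O(\cdot)$ bound holds for all $N\in\mathbb N^d$ with one finite random constant.

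Our moment and decay conditions are

$$\sup_j\mathsf E|X_j|^p<\infty\quad\text{for some }p\in(2,\infty],\tag{1.4}$$

$$\theta_r=O(r^{-\lambda})\quad\text{for some }\lambda\in(0,\infty].\tag{1.5}$$

By convention, $p=\infty$ means that $\sup_j\mathsf Ee^{c|X_j|}<\infty$ for some $c>0$, and $\lambda=\infty$ means that $\theta_r=O(e^{-cr})$ for some $c>0$. Define

$$q=2+\frac{\lambda(p-2)}{\lambda+d(p-1)},\qquad \mu=\min\Big\{\frac12,\frac{2\lambda}{1+2\lambda}\Big\},\tag{1.6}$$

extended by continuity. Thus $q=p$ if $\lambda=\infty$, and $q=2+\lambda/d$ if $p=\infty$.

For a wide-sense stationary field let $f_X(x)=\sum_jcov(X_0,X_j)e^{i\langle j,x\rangle}$ and $\sigma^2=f_X(0)$. If $f_X>0$ everywhere, the Wiener–Lévy theorem shows that $f_X^{1/2}$ and $f_X^{-1/2}$ have absolutely summable Fourier coefficients. We denote these real even sequences by $a$ and $b$, respectively. Finally, set

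$$\kappa(h)=\sup_j\mathsf EX_j^2\mathbb I\{|X_j|>h\},\qquad\Lambda(n)=\inf_{h\ge1,\ m\in\mathbb N}\Big\{hm^d+\frac{n\kappa(h)}h+\sqrt{n\theta_m}\Big\}.$$

The first result is a maximal inequality for the distance to a Gaussian field.

**Theorem 1.1.** *Let $X$ be a centered, wide-sense stationary, $(BL,\theta)$-dependent field with $f_X>0$ everywhere. Then $X$ can be coupled with a white noise $\xi$ on $\mathbb Z^d$ so that the Gaussian field $Y=a*\xi$, which has the covariances of $X$, satisfies*

$$\mathsf E\max_{V\subset U}|S(V)-Y(V)|\le C\Lambda(|U|)\,\mathrm{Log}^{2d+3}|U|\tag{1.7}$$

*for all blocks $U\subset\mathbb Z^d$. The maximum is over blocks $V$, and $C$ depends only on $d,\theta_1,f_X$. If (1.4) and (1.5) hold, then*

$$S_N-Y((0,N])=O\big([N]^{1/q}\,\mathrm{Log}^{4d+5}[N]\big)\quad\text{a.s.}\tag{1.8}$$

The main result needs positivity of $f_X$ only at the origin.

**Theorem 1.2.** *Let $X$ be a centered, wide-sense stationary, $(BL,\theta)$-dependent field satisfying (1.4), (1.5) and $\sigma^2\ne0$. Then $X$ can be coupled with a $d$-parameter Wiener process $W$ so that*

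$$S_N-\sigma W_N=O\Big(\big([N]^{1/q}+[N]^{1/2}N_*^{-\mu}\big)\,\mathrm{Log}^{4d+5}[N]\Big)\quad\text{a.s.}\tag{1.9}$$

Neither exponent can be improved.

**Theorem 1.3.** *Fix $d$, $p$ and $\lambda$. In each case below there is a centered, strictly stationary, positively associated field $X$ satisfying (1.4), (1.5) and $\sigma^2\neq0$ with the stated property.*

*(a) Let $q<\infty$. One has $f_X\ge1$. For every coupling with a centered Gaussian field $Y$ such that $var\,Y(V)=O(|V|)$ on blocks, almost surely infinitely many $N$ with $\|N\|\le3N_*$ satisfy*
$$|S_N-Y((0,N])|\ge[N]^{1/q}\,\mathrm{Log}^{-2}[N].$$

*(b) Let $d\ge2$. There is $c>0$ such that, for every coupling with a Wiener process and any integers $M_n\ge2n$, almost surely for infinitely many $n$ some point $N=(N_1,M_n,\dots,M_n)$ with $n\le N_1\le2n$ satisfies*
$$|S_N-\sigma W_N|\ge c[N]^{1/2}N_*^{-\mu}\,\mathrm{Log}^{-1/2}N_*.$$

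**Corollary 1.4.** *Let $d\ge2$ and $0<\tau<1/(d-1)$. Under the conditions of Theorem 1.2, relation (1.1) holds on $G_\tau$ for every*

$$\varepsilon<\varepsilon_*:=\min\Big\{\frac12-\frac1q,\ \frac{\mu\tau}{1+\tau}\Big\}.$$

*There is a field satisfying these conditions for which it fails for every $\varepsilon>\varepsilon_*$ and every coupling.*

**Remark 1.** In the setting of [9, Theorem 1.2] one has $\lambda=\infty$, so $\varepsilon_*=\min\{1/2-1/p,\ \tau/(2+2\tau)\}$. For $d=1$ the second term in (1.9) is dominated by the first. Exponential decay then gives the Komlós–Major–Tusnády rate $N^{1/p}$ up to logarithms.

**Remark 2.** If the $X_j$ are uncorrelated, then $Y=\sigma\xi$, so (1.8) is an approximation by a Wiener process. In particular, independent identically distributed variables with an exponential moment admit a polylogarithmic error in every dimension. We have not found this in the literature for $d\ge3$.

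**Remark 3.** The bound in [7] is $n^{\max\{d/p,(d-1)/2\}}$, up to logarithms, for the largest error over $[1,n]^d$. That paper also shows that the surface term is unavoidable. For $\lambda=\infty$, (1.9) gives the same exponent without a representation by independent variables, and it adapts to the size and shape of each $N$. The approximation by a dependent Gaussian field in [7] stops at the exponent $1/4$ of the volume, whereas (1.8) has no such barrier. Under power decay neither result contains the other. The hypothesis of [7] concerns $L^p$ moduli of the representing function and yields the exponent $1/p$, which Theorem 1.3(a) excludes under (1.2) and (1.5).

Dyadic expansions go back to [19], and tensor Haar coordinates are used for dependent fields in [7]. We observe these coordinates through Brownian noise. This is stochastic localization [13], which was applied to Gaussian couplings in [14]. Bounds on the score of a smoothed law by Stein's method appear in [6, 15, 20], and the removal of nested neighbourhoods is the device of Stein [24]. The new ingredients are the single-site estimate of Lemma 2.2 and its combination with the linear filter in Lemma 2.3.

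## 2. Proof of Theorem 1.1

The letter $C$ denotes constants that may change from line to line, and $|\cdot|$ also denotes the Euclidean norm. Let $Z$ be a standard Gaussian vector in $\mathbb R^M$. For a Borel function $\phi$ with $|\phi|\le1$ put

$$F(y)=\mathsf E\phi(y+Z),\qquad H(y)=\mathsf E|\phi(y+Z)|.$$

**Lemma 2.1.** *One has $|\nabla F|\le1$, $|\nabla H|\le1$ and $\|\nabla^2F\|\le2$. If $\ell\ge1$ and $|v|\le c\,\ell^{-1/2}$, then*

$$H(y+v)\le C(H(y)+e^{-\ell}),\qquad\|\nabla^2F(y+v)\|\le C\ell(H(y)+e^{-\ell}),$$

*where $C$ depends only on $c$.*

*Proof.* For a unit vector $u$, the first and second derivatives of $F$ along $u$ are $\mathsf E\phi(y+Z)\langle u,Z\rangle$ and $\mathsf E\phi(y+Z)(\langle u,Z\rangle^2-1)$. The same formulas hold for $H$ with $|\phi|$. This gives the first assertions.

Split the second expectation according to whether $|\langle u,Z\rangle|\le2\sqrt\ell$, and apply the Cauchy–Schwarz inequality to the remaining part. This gives $\|\nabla^2F\|\le4\ell H+2e^{-\ell}$. The same splitting, with $u=v/|v|$, in

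$$H(y+v)=\mathsf E|\phi(y+Z)|e^{\langle v,Z\rangle-|v|^2/2}$$

gives $H(y+v)\le e^{2c}H(y)+2e^{c^2/2}e^{-\ell}$. □

The next lemma does not use stationarity. Write $\Gamma_{ij}=cov(X_i,X_j)$.

**Lemma 2.2.** *Let $X$ be centered and $(BL,\theta)$-dependent with $D_2=\sup_j\mathsf EX_j^2<\infty$. Let $u_j\in\mathbb R^M$ satisfy $|u_j|\le\delta$ and $\sum_j|u_j|<\infty$. With $Z$ independent of $X$, put*

$$y=\sum_ju_jX_j,\qquad\Psi_i=\mathsf E\Big(X_i-\sum_j\Gamma_{ij}\langle u_j,Z\rangle\ \Big|\ y+Z\Big).$$

*Suppose that $h,\ell\ge1$, $m\in\mathbb N$, $L\ge hm^d$ and $\delta L\sqrt\ell\le1$. Then, for every $i$,*

$$\mathsf E\big(|\Psi_i|-C\ell\delta^2L\big)_+\le C\big(\kappa(h)/h+\delta\theta_m+e^{-\ell}\big),\tag{2.1}$$

*where $C$ depends only on $d,D_2,\theta_1$.*

*Proof.* Fix $i$ and $\phi$ as above. Let $O_k=\{j:\|j-i\|<km\}$ and $\partial_jF=\langle u_j,\nabla F\rangle$, and set

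$$J=\mathsf EX_iF(y)-\sum_{j\in O_1}\Gamma_{ij}\,\mathsf E\,\partial_jF(y).$$

Gaussian integration by parts and (1.3) give $|\mathsf E\Psi_i\phi(y+Z)-J|\le\delta\theta_m$. We shall prove that

$$|J|\le C\ell\delta^2L\,\mathsf EH(y)+C\big(\kappa(h)/h+\delta\theta_m+e^{-\ell}\big).\tag{2.2}$$

Since $\mathsf EH(y)=\mathsf E|\phi(y+Z)|$, inequality (2.1) then follows on choosing $\phi(y+Z)=sign(\Psi_i)\,\mathbb I\{|\Psi_i|>C\ell\delta^2L\}$.

*Step 1: truncation.* For $j\in O_3$ let $\bar X_j$ be $(X_j\wedge h)\vee(-h)$ minus its mean. For other $j$ let $\bar X_j=X_j$. The field $\bar X$ is centered, satisfies (1.2), and has variances at most $D_2$. We mark the corresponding quantities with a bar and write $\kappa=\kappa(h)$. For $j\in O_3$,

$$|\bar X_j|\le2h,\qquad\mathsf E|X_j-\bar X_j|\le2\kappa/h,\qquad\mathsf E(X_j-\bar X_j)^2\le\kappa.$$

Hence $|\Gamma_{ij}-\bar\Gamma_{ij}|\le9\kappa$ for $j\in O_1$, and $\mathsf E|y-\bar y|\le C\delta m^d\kappa/h$. Using Lemma 2.1, (1.3) and $\delta hm^d\le1$, we get

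$$|J-\bar J|\le2\kappa/h+(2h+C\delta)\,\mathsf E|y-\bar y|+9\kappa\delta|O_1|\le C\kappa/h.$$

Also $|\mathsf EH(y)-\mathsf EH(\bar y)|\le C\kappa/h$ and $\ell\delta^2L\le1$. So it suffices to prove (2.2), without the term $\kappa/h$, when $|X_j|\le2h$ on $O_3$.

*Step 2: the bounded case.* Put $\Delta_k=\sum_{j\in O_k}u_jX_j$ for $k=1,2,3$. By boundedness and (1.3),

$$\sum_{j\in O_3}|u_jX_j|\le C\delta L\le C\ell^{-1/2},\qquad\mathsf E|\Delta_k|^2\le C\delta^2m^d.\tag{2.3}$$

Let $\Phi$ be a bounded function on $\mathbb R^M$ with $|\nabla\Phi|\le A$, and let $j,j'\in O_k$ with $k\le2$. The vector $y-\Delta_{k+1}$ involves only sites at distance at least $m$ from $O_k$. The product $X_jX_{j'}$ is a function of at most two sites with Lipschitz constant at most $4h$. Thus (1.2), extended to the infinite sum by passing to the limit, yields

$$|cov(X_jX_{j'},\Phi(y-\Delta_{k+1}))|\le8hA\delta\theta_m.\tag{2.4}$$

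By (2.3) and Lemma 2.1, on the convex hull of $y$, $y-\Delta_1$ and $y-\Delta_2$ the norm of $\nabla^2F$ is at most

$$\Theta:=C\ell\big(H(y-\Delta_3)+e^{-\ell}\big).$$

The same lemma gives

$$\mathsf E\Theta\le C\ell\big(\mathsf EH(y)+e^{-\ell}\big).\tag{2.5}$$

By Taylor's formula,

$$F(y)=F(y-\Delta_1)+\langle\nabla F(y-\Delta_2),\Delta_1\rangle+\rho,\qquad|\rho|\le2\Theta(|\Delta_1|^2+|\Delta_2|^2).$$

Therefore

$$\begin{aligned}J={}&\mathsf EX_iF(y-\Delta_1)+\sum_{j\in O_1}cov\big(X_iX_j,\partial_jF(y-\Delta_2)\big)\\&+\sum_{j\in O_1}\Gamma_{ij}\,\mathsf E\big(\partial_jF(y-\Delta_2)-\partial_jF(y)\big)+\mathsf EX_i\rho.\end{aligned}$$

We bound the absolute values of these four terms. The first is at most $\delta\theta_m$ by (1.2). The second is at most $Cm^dh\delta^2\theta_m\le C\delta\theta_m$ by (2.4) with $A=2\delta$. The third is at most $C\delta^2L\,\mathsf E\Theta$ by (1.3) and (2.3).

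For the fourth, expand $|\Delta_k|^2=\sum_{j,j'\in O_k}\langle u_j,u_{j'}\rangle X_jX_{j'}$ and apply (2.4) with $\Phi=H$ and $j,j'\in O_2$. Together with (2.3) this gives

$$|\mathsf EX_i\rho|\le Ch\big(\delta^2m^d\,\mathsf E\Theta+\ell m^{2d}h\delta^3\theta_m\big)\le C\delta^2L\,\mathsf E\Theta+C\delta\theta_m.$$

Now (2.5) and $\ell\delta^2L\le1$ imply (2.2). □

From now on $X$ satisfies the conditions of Theorem 1.1. The field $X'=b*X$ consists of orthonormal variables, and $X=a*X'$.

Let $T$ be a cube with edge $2^K$. Dyadic intervals arise from its edges by repeated bisection, and dyadic blocks are products of such intervals. The Haar system on an edge consists of the constant $1$ and, for each dyadic interval of length at least $2$, the difference of the indicators of its halves. Denote the tensor products of these functions by $\psi_\alpha$, $\alpha\in\mathcal A$. They form an orthogonal basis of $\mathbb R^T$, and $|\psi_\alpha|$ is the indicator of a dyadic block $I_\alpha$. At most $|Q|$ indices satisfy $I_\alpha\subset Q$ for a given dyadic block $Q$.

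**Lemma 2.3.** *There is a white noise $\xi$ on $T$, coupled with $X$, such that for every dyadic block $Q\subset T$*

$$\mathsf E\max_{\alpha:I_\alpha\subset Q}|\langle\psi_\alpha,X'-\xi\rangle|\le C\Lambda(|Q|)\,\mathrm{Log}^{d+3}|Q|.$$

*The constant does not depend on $T$.*

*Proof. Step 1: coordinates.* Put

$$w_\alpha=\mathrm{Log}^{(d+1)/2}|I_\alpha|,\qquad\zeta_\alpha=\frac{\langle\psi_\alpha,X'\rangle}{w_\alpha},\qquad v_\alpha=\frac{|I_\alpha|}{w_\alpha^2}.$$

The $\zeta_\alpha$ are uncorrelated and have variances $v_\alpha$. The vector $\zeta\in\mathbb R^{\mathcal A}$ equals $\sum_jc_jX_j$, where

$$c_j(\alpha)=w_\alpha^{-1}\sum_{i\in T}\psi_\alpha(i)b_{i-j}.$$

A site lies in at most $2^d$ of the supports $I_\alpha$ with given edge lengths. Moreover, $\sum_{k\in\mathbb Z_+^d}(1+k_1+\dots+k_d)^{-d-1}<\infty$. Hence $|c_j|\le c_*$ for a constant $c_*\ge1$ independent of $T$. We also have

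$$\sum_j|c_j(\alpha)|\le\|b\|_1w_\alpha v_\alpha,\qquad\sum_j\max_{\alpha:I_\alpha\subset Q}|c_j(\alpha)|\le\|b\|_1|Q|.\tag{2.6}$$

*Step 2: the coupling.* Let $B$ be a standard Brownian motion in $\mathbb R^{\mathcal A}$ independent of $X$. Set

$$R(t)=t\zeta+B(t),\qquad\hat\zeta(t)=\mathsf E(\zeta\mid R(t)),\qquad\beta(t)=R(t)-\int_0^t\hat\zeta(u)\,du.$$

We take the version of $\hat\zeta$ given by Bayes' formula. The bridge $R(u)-(u/t)R(t)$, $u\le t$, is independent of $(\zeta,R(t))$. Thus $\hat\zeta(t)$ is also the conditional mean of $\zeta$ given $R(u)$, $u\le t$. It follows that $\beta$ is a continuous martingale in the filtration of $R$, with the same quadratic variation as $B$. By Lévy's theorem it is a standard Brownian motion; this is the innovation theorem of [16].

Let $\gamma_\alpha(t)=v_\alpha/(1+tv_\alpha)$, so that $\gamma_\alpha'=-\gamma_\alpha^2$. The variables

$$\chi_\alpha=\int_0^\infty\gamma_\alpha\,d\beta_\alpha$$

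are independent, with $\chi_\alpha\sim N(0,v_\alpha)$. Consequently $\xi=\sum_\alpha w_\alpha\chi_\alpha\psi_\alpha/|I_\alpha|$ is a white noise on $T$, and

$$\langle\psi_\alpha,X'-\xi\rangle=w_\alpha(\zeta_\alpha-\chi_\alpha).\tag{2.7}$$

Denote by $r_\alpha=\hat\zeta_\alpha-\gamma_\alpha R_\alpha$ the difference between the optimal and the linear filter. Then $d(\gamma_\alpha R_\alpha)=\gamma_\alpha\,d\beta_\alpha+\gamma_\alpha r_\alpha\,dt$. So, for every $t_0>0$,

$$\zeta_\alpha-\chi_\alpha=\big(\zeta_\alpha-\hat\zeta_\alpha(t_0)\big)-\int_{t_0}^\infty\gamma_\alpha\,d\beta_\alpha+r_\alpha(t_0)+\int_0^{t_0}\gamma_\alpha r_\alpha\,dt.\tag{2.8}$$

*Step 3: comparison of the filters.* The coupling does not depend on $Q$, so we may now fix $Q$. All maxima below are over $I_\alpha\subset Q$. Put $n=|Q|$, $\ell=\mathrm{Log}\,n$ and $w=\ell^{(d+1)/2}$. Choose $h$ and $m$ with

$$L:=hm^d+n\kappa(h)/h+\sqrt{n\theta_m}\le2\Lambda(n),$$

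and let $t_0=(c_*^2L^2\ell)^{-1}\le1$.

For $0<t\le t_0$ apply Lemma 2.2 with $u_j=\sqrt t\,c_j$, $Z=B(t)/\sqrt t$ and $\delta=c_*\sqrt t$. Then $y+Z=R(t)/\sqrt t$. Since $\delta\le1/L$ and $\theta_m\le L^2/n$, we obtain

$$\mathsf E(|\Psi_i|-C\ell Lt)_+\le CL/n.\tag{2.9}$$

The covariance matrix of $\zeta$ is diagonal, that is, $\sum_{i,j}c_i(\alpha)\Gamma_{ij}c_j(\alpha')=v_\alpha\mathbb I\{\alpha=\alpha'\}$. Furthermore $\zeta_\alpha-\gamma_\alpha R_\alpha=(\zeta_\alpha-v_\alpha B_\alpha)/(1+tv_\alpha)$. Conditioning on $R(t)$ gives the exact formula

$$r_\alpha(t)=\frac1{1+tv_\alpha}\sum_ic_i(\alpha)\Psi_i.$$

By the first inequality in (2.6),

$$\max_\alpha|r_\alpha(t)|\le C\ell Lw+\sum_i\max_\alpha|c_i(\alpha)|\,(|\Psi_i|-C\ell Lt)_+.$$

The second inequality in (2.6) and (2.9) now yield

$$\mathsf E\max_\alpha|r_\alpha(t)|\le C\ell Lw,\qquad0<t\le t_0.\tag{2.10}$$

*Step 4: conclusion.* The first term on the right of (2.8) equals $t_0^{-1}\big(\mathsf E(B_\alpha(t_0)\mid R(t_0))-B_\alpha(t_0)\big)$. The second is Gaussian with variance $\gamma_\alpha(t_0)\le1/t_0$. By Jensen's inequality and the usual bound for Gaussian maxima, the expected maximum of the modulus of each is at most $C\sqrt{\ell/t_0}\le CL\ell$.

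For the last two terms use (2.10), the inequality $\gamma_\alpha(t)\le\min(n,1/t)$, and $\int_0^1\min(n,1/t)\,dt\le2\ell$. Altogether,

$$\mathsf E\max_\alpha|\zeta_\alpha-\chi_\alpha|\le CL\ell^2w.$$

As $w_\alpha\le w$ and $\ell^2w^2=\ell^{d+3}$, the lemma follows from (2.7). □

**Lemma 2.4.** *For the coupling of Lemma 2.3 and every block $U\subset T$,*

$$\mathsf E\max_{V\subset U}|(X'-\xi)(V)|\le C\Lambda(|U|)\,\mathrm{Log}^{2d+3}|U|.\tag{2.11}$$

*Proof.* The function $\Lambda$ is nondecreasing. Replacing $h$ by $\sqrt c\,h$ in its definition shows that $\Lambda(cn)\le\sqrt c\,\Lambda(n)$ for $c\ge1$. Any block $U$ is covered by at most $2^d$ dyadic blocks of volume at most $2^d|U|$. We may therefore assume that $U=Q$ is dyadic.

For a block $V\subset Q$,

$$(X'-\xi)(V)=\sum_\alpha\frac{\langle\mathbb I_V,\psi_\alpha\rangle}{|I_\alpha|}\langle\psi_\alpha,X'-\xi\rangle.$$

Group the nonzero terms by the smallest dyadic block $Q^{(k)}$ containing $Q\cup I_\alpha$. Its edges are $2^{k_s}$ times those of $Q$, where $k\in\mathbb Z_+^d$. Write $\bar k=k_1+\dots+k_d$.

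In one dimension, at most two Haar functions with a given support length fail to be orthogonal to a given interval. Hence the one-dimensional coefficients in a group have absolute sum at most $C\,\mathrm{Log}|Q|$ if $k_s=0$, and at most $2^{1-k_s}$ if $k_s\ge1$. By Lemma 2.3, applied to each $Q^{(k)}$, the left side of (2.11) is at most

$$C\,\mathrm{Log}^d|Q|\sum_k2^{-\bar k}\Lambda(2^{\bar k}|Q|)\,\mathrm{Log}^{d+3}(2^{\bar k}|Q|)\le C\Lambda(|Q|)\,\mathrm{Log}^{2d+3}|Q|.\qquad\square$$

Now take $T=(-2^{K-1},2^{K-1}]^d$ and extend $\xi$ to $\mathbb Z^d$ by independent normal variables. The laws of $(X,X')$ and of $\xi$ do not depend on $K$, so the joint laws are tight in the product topology. Under any subsequential limit, (2.11) holds for all blocks $U\subset\mathbb Z^d$, because the maximum is a nonnegative continuous function. Since

$$S(V)-Y(V)=\sum_ja_j(X'-\xi)(V-j)$$

and $\|a\|_1<\infty$, inequality (1.7) follows.

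Assume (1.4) and (1.5). The definition of $q$ is equivalent to

$$\frac{1-1/q}{p-1}+\frac{d(1-2/q)}\lambda=\frac1q.\tag{2.12}$$

Take $h=n^{(1-1/q)/(p-1)}$ if $p<\infty$, and $h=C\,\mathrm{Log}\,n$ otherwise. Take $m=\lceil n^{(1-2/q)/\lambda}\rceil$ if $\lambda<\infty$, and $m=\lceil C\,\mathrm{Log}\,n\rceil$ otherwise. Then both $n\kappa(h)/h$ and $\sqrt{n\theta_m}$ are $O(n^{1/q})$, and (2.12) gives

$$\Lambda(n)\le Cn^{1/q}\,\mathrm{Log}^{d+1}n.$$

Apply (1.7) to $U_k=\prod_s(0,2^{k_s}]$, $k\in\mathbb Z_+^d$. This yields

$$\mathsf E\sum_k\frac{\max_{V\subset U_k}|S(V)-Y(V)|}{|U_k|^{1/q}\,\mathrm{Log}^{4d+5}|U_k|}\le C\sum_k(1+\bar k)^{-d-1}<\infty.$$

Every block $(0,N]$ lies in some $U_k$ with $|U_k|\le2^d[N]$, so (1.8) follows. □

## 3. Proof of Theorem 1.2

We shall use the following consequence of the Borel–Cantelli lemma. If $g_N$, $N\in\mathbb N^d$, are centered Gaussian variables, then

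$$g_N=O\big((var\,g_N)^{1/2}\,\mathrm{Log}^{1/2}[N]\big)\quad\text{a.s.}\tag{3.1}$$

**Lemma 3.1.** *It suffices to prove Theorem 1.2 when $f_X>0$ everywhere.*

*Proof.* Let $\eta^1,\dots,\eta^d$ be independent white noises, independent of $X$. Put $P_j=\sum_s(\eta^s_j-\eta^s_{j-e_s})$, where the $e_s$ are the coordinate vectors. This Gaussian field has nonpositive covariances between distinct sites, so it is negatively associated [18]. It therefore satisfies (1.2) with coefficients that vanish for $r\ge2$.

Conditioning on $P$ and decomposing the covariance shows that $X+P$ satisfies (1.2) with the sum of the two sequences of coefficients. Thus $X+P$ inherits (1.4) and (1.5). Its spectral density $f_X(x)+\sum_s(2-2\cos x_s)$ is everywhere positive and equals $\sigma^2$ at the origin.

Finally, $var\,P((0,N])=2\sum_s[N]/N_s$. By (3.1) and $\mu\le1/2$, the sums $P((0,N])$ are absorbed by the right side of (1.9). □

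Assume from now on that $f_X>0$. Comparing $a*\xi$ directly with $\sigma\xi$ would give only the exponent $\min(\lambda,1/2)$ in place of $\mu$. We do better by making the coarse Haar coefficients agree exactly, apart from an error that is summable over the lattice.

**Lemma 3.2.** *There is a coupling of white noises $\xi$ and $\xi^\circ$ on $\mathbb Z^d$ such that*

$$(a*\xi)((0,N])-\sigma\xi^\circ((0,N])=O\big([N]^{1/2}N_*^{-\mu}\,\mathrm{Log}^{3d+2}[N]\big)\quad\text{a.s.}$$

*Proof.* Put $\nu=\min(\lambda,1/2)$, so that $\mu=2\nu/(1+2\nu)$. Let $A$ be convolution with $a/\sigma$ on $\ell_2(\mathbb Z^d)$, and let $D=A-\mathrm{Id}$. Both operators are bounded and self-adjoint, and $A$ has a bounded inverse. By (1.3) and (1.5), the Fourier multiplier of $D$ has modulus at most

$$\sigma^{-2}|f_X(x)-f_X(0)|\le C\sum_j|\Gamma_{0j}|\min(1,\|j\|\,\|x\|)\le C\|x\|^\nu,\qquad x\in[-\pi,\pi]^d.$$

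Partition $\mathbb N^d$ into blocks $Q$ whose edges are $\{1\}$ or $(2^{k-1},2^k]$, $k\ge1$. Take the tensor Haar system in each block, and normalize it by $\bar\psi_\alpha=\psi_\alpha/|I_\alpha|^{1/2}$. Let $l_\alpha$ be the shortest edge length of $I_\alpha$.

A normalized one-dimensional Haar function with support length $l$ has squared Fourier transform at most $C\min(l,(lx^2)^{-1})$ in modulus. Also

$$\int_{-\pi}^\pi|x|^{2\nu}\min(l,(lx^2)^{-1})\,dx\le Cl^{-2\nu}\,\mathrm{Log}\,l.$$

Hence, for $I_\alpha\subset Q$,

$$\|D\bar\psi_\alpha\|_2^2\le Cl_\alpha^{-2\nu}\,\mathrm{Log}|Q|.\tag{3.2}$$

Fix a small $c_1>0$. Call an index $\alpha$ with $I_\alpha\subset Q$ *coarse* if

$$|Q|\,|I_\alpha|^{-1}l_\alpha^{-2\nu}\le c_1\,\mathrm{Log}^{-2d-2}|Q|.$$

Let $\Pi$ be the orthogonal projection onto the closed span of the coarse functions. Within $Q$ there are at most $C\,\mathrm{Log}^d|Q|$ shapes of supports, and at most $2^d|Q|/|I_\alpha|$ functions of each shape. So (3.2) bounds the Hilbert–Schmidt norm:

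$$\|D\Pi\|_{HS}^2\le Cc_1\sum_Q\mathrm{Log}^{-d-1}|Q|\le Cc_1.$$

Choose $c_1$ so small that $\mathcal K=D\Pi A^{-1}$ has Hilbert–Schmidt norm below $1/2$.

Let $\xi^\circ$ be a white noise. For $g\in\ell_2$ write $\xi^\circ[g]=\sum_jg_j\xi_j^\circ$, and set

$$\xi'_j=\xi^\circ[(\mathrm{Id}-\mathcal K)\mathbb I_{\{j\}}].$$

The covariance operator of $\xi'$ is invertible and differs from the identity by a Hilbert–Schmidt operator. By the Feldman–Hájek theorem [5], the law of $\xi'$ is equivalent to that of a white noise. By Kolmogorov's zero–one law, the two laws agree on the tail $\sigma$-field.

Goldstein's theorem [17] states that two laws on $\mathbb R^{\mathbb N}$ which agree on the tail $\sigma$-field admit a coupling under which the sequences almost surely coincide from some index on. Thus there is a white noise $\xi$ with $\xi_j=\xi_j'$ for all but finitely many $j$, almost surely. Then $a*(\xi-\xi')\in\ell_1$, and its partial sums are bounded.

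Writing $\mathbb I_N$ for the indicator of $(0,N]$, we have

$$\sigma^{-1}(a*\xi')((0,N])=\xi^\circ[(\mathrm{Id}-\mathcal K)A\mathbb I_N]=\xi^\circ((0,N])+\xi^\circ[D(\mathrm{Id}-\Pi)\mathbb I_N].\tag{3.3}$$

It remains to bound the variance of the last term. At most $C\,\mathrm{Log}^d[N]$ blocks $Q$ meet $(0,N]$, and their edge lengths satisfy $Q_s\le N_s$. Each contains at most $C\,\mathrm{Log}^d[N]$ functions not orthogonal to $\mathbb I_N$. By (3.2), each such function that is not coarse contributes at most $C|I_\alpha|^{1/2}l_\alpha^{-\nu}\,\mathrm{Log}^{1/2}[N]$ to $\|D(\mathrm{Id}-\Pi)\mathbb I_N\|_2$.

Let $s$ be the direction of the shortest edge of $I_\alpha$. Then $|I_\alpha|\le|Q|l_\alpha/Q_s$. Combining this with the failure of coarseness gives

$$|I_\alpha|^{1/2}l_\alpha^{-\nu}\le C|Q|^{1/2}\min\big\{l_\alpha^{-2\nu},\ Q_s^{-1/2}l_\alpha^{1/2-\nu}\big\}\,\mathrm{Log}^{d+1}[N].$$

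The minimum is at most $Q_s^{-\mu}$, as one sees by comparing $l_\alpha$ with $Q_s^{1/(1+2\nu)}$. Since $\mu\le1/2$, we have $|Q|^{1/2}Q_s^{-\mu}\le[N]^{1/2}N_*^{-\mu}$. Therefore

$$\|D(\mathrm{Id}-\Pi)\mathbb I_N\|_2\le C[N]^{1/2}N_*^{-\mu}\,\mathrm{Log}^{3d+3/2}[N].$$

Now apply (3.1) to the last term of (3.3). □

Two couplings with a common marginal can be realized on one probability space [4, Lemma A1]. Join the couplings of Theorem 1.1 and Lemma 3.2 along $\xi$. Then adjoin a Wiener process whose increments over the unit cubes are $\xi_j^\circ$, $j\in\mathbb N^d$, so that $W_N=\xi^\circ((0,N])$. Relation (1.9) follows from (1.8) and Lemma 3.2. □

## 4. Proofs of Theorem 1.3 and Corollary 1.4

In both examples we exhibit events whose probabilities tend to one. Almost surely, infinitely many of them occur.

*Proof of (a).* With the convention $1/\infty=0$, put

$$n_k=2^k,\qquad h_k=n_k^{(1-1/q)/(p-1)},\qquad m_k=\lceil n_k^{(1-2/q)/\lambda}\rceil,\qquad\pi_k=k^{-2}n_k^{-1}.$$

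By (2.12), $h_km_k^d\asymp n_k^{1/q}$. Take independent Bernoulli variables $\omega_{k,i}$ with means $\pi_k$ and an independent white noise $\eta$. Define

$$X_j=\eta_j+\sum_{k\ge1}h_k\sum_{i\in j-[0,m_k)^d}(\omega_{k,i}-\pi_k).$$

If $p<\infty$, then $\sum_kh_k^pm_k^d\pi_k\le C\sum_kk^{-2}$, and Rosenthal's inequality gives (1.4). If $p=\infty$, then $h_k=1$ and $\sum_km_k^d\pi_k<\infty$, so all exponential moments are finite.

The field is strictly stationary and has $f_X\ge1$. It is positively associated, being an increasing function of independent variables. The $k$th layer has covariances supported on $\|j\|<m_k$, with sum at most $h_k^2m_k^{2d}\pi_k\le Cn_k^{2/q-1}$. So the left side of (1.3) is at most

$$C\sum_{k:m_k>r}n_k^{2/q-1}.$$

This is $O(r^{-\lambda})$ if $\lambda<\infty$, and zero if $\lambda=\infty$. Thus (1.2) and (1.5) hold.

Let $R_k=\lceil(k^3n_k)^{1/d}\rceil$. With probability at least $1-e^{-k}$, some $i\in(R_k,2R_k]^d$ has $\omega_{k,i}=1$. Take the lexicographically first such $i$, and put $V_k=i+[0,m_k)^d$. The $k$th layer contributes at least $h_km_k^d(1-m_k^d\pi_k)\ge cn_k^{1/q}$ to $S(V_k)$ when $k$ is large.

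The other terms of $X$ are independent of $V_k$. Their sum over $V_k$ has mean zero and variance at most $\sigma^2m_k^d$. A union bound over the $R_k^d$ possible positions gives $Y(V_k)=O_{\mathsf P}(\sqrt{km_k^d})$ under any coupling. Since $m_k^d\le Cn_k^{1/q}$, with probability tending to one

$$|S(V_k)-Y(V_k)|\ge cn_k^{1/q}/2.$$

By inclusion–exclusion, one of the $2^d$ vertices $N\in[R_k,3R_k]^d$ of $V_k$ has error at least $2^{-d-1}cn_k^{1/q}$. Here $[N]\asymp k^3n_k$ and $3/q<2$, which proves (a).

*Proof of (b).* Let $X$ be centered Gaussian with $cov(X_0,X_j)=\varrho(|j_1|)$ when $j_2=\dots=j_d=0$, and with zero covariance otherwise. The function $\varrho$ and a slab width $l$ are chosen as follows.

If $\lambda<1/2$, take $\varrho(k)=(1+k)^{-1-\lambda}$, which is positive definite by Pólya's criterion, and $l=\lfloor(n/\log n)^{1/(1+2\lambda)}\rfloor$. If $\lambda\ge1/2$, take $\varrho(0)=1$, $\varrho(1)=1/4$, $\varrho(k)=0$ for $k\geq2$, and $l=1$.

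The covariances are nonnegative, so $X$ is associated [21]. It satisfies (1.4) and (1.5).

Put $K=\lfloor n/l\rfloor$ and $\nu=\min(\lambda,1/2)$. Consider the slabs

$$V_i=(n+(i-1)l,\ n+il]\times(0,M_n]^{d-1},\qquad i=1,\dots,K.$$

Let $W(V_i)$ be the increment of $W$ over $V_i$, and define $\mathsf s,\mathsf w\ge0$ by

$$\mathsf s^2=\frac1{K|V_1|}\sum_iS(V_i)^2,\qquad\mathsf w^2=\frac{\sigma^2}{K|V_1|}\sum_iW(V_i)^2.$$

Then $\mathsf E\mathsf w^2=\sigma^2$ and $\mathsf E\mathsf s^2=\sigma^2-\epsilon_l$, where

$$\epsilon_l=\sum_{k\in\mathbb Z}\varrho(|k|)\min(1,|k|/l)\ge cl^{-\nu}.$$

The Gaussian vectors $(S(V_i))_i$ and $(\sigma W(V_i))_i$ have covariance matrices of norm at most $\sigma^2|V_1|$. Hence $\mathsf s^2$ and $\mathsf w^2$ have variances at most $2\sigma^4/K$. Since $K\epsilon_l^2\to\infty$, Chebyshev's inequality gives $\mathsf w-\mathsf s\ge c'l^{-\nu}$ with probability tending to one, under any coupling.

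On this event the triangle inequality in $\mathbb R^K$ yields

$$\max_i|S(V_i)-\sigma W(V_i)|\ge c'l^{1/2-\nu}M_n^{(d-1)/2}\ge c''n^{1/2-\mu}M_n^{(d-1)/2}\,\mathrm{Log}^{-1/2}n.$$

Each slab sum is the difference of two partial sums at points of the required form. This proves (b). □

*Proof of Corollary 1.4.* On $G_\tau$ one has $N_*\ge[N]^{\tau/(1+\tau)}$, so Theorem 1.2 gives the first assertion.

Large points with $\|N\|\le3N_*$ belong to $G_\tau$, so Theorem 1.3(a) excludes $\varepsilon>1/2-1/q$ when $q<\infty$. In Theorem 1.3(b) take $M_n=2n\vee\lfloor n^{1/(\tau(d-1))}\rfloor$. For large $n$ the resulting points lie in $G_\tau$ and satisfy $N_*\asymp[N]^{\tau/(1+\tau)}$. This excludes $\varepsilon>\mu\tau/(1+\tau)$, which is the smaller of the two bounds when $q=\infty$. □

## 5. The law of the iterated logarithm

Theorem 1.2 extends [9, Theorem 4.1] to arbitrary power decay and to a much larger set of indices.

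**Theorem 5.1.** *Assume the conditions of Theorem 1.2, and let $d\ge2$ and $\varkappa>(4d+5)/\mu$. As $[N]\to\infty$ subject to $N_*\ge\mathrm{Log}^\varkappa[N]$, the upper and lower limits of*

$$\frac{S_N}{\sqrt{2d\sigma^2[N]\,\mathrm{LogLog}[N]}}$$

*equal $1$ and $-1$ almost surely.*

*Proof.* On this set (1.9) gives $S_N-\sigma W_N=o([N]^{1/2})$, so it suffices to consider $\sigma W$. The upper limit for $\sigma W$ is at most $1$ by [25]. The value $1$ is reached already along $G_\tau$, $0<\tau<1/(d-1)$, by [9, Theorem 4.1] applied to a white noise. All but finitely many points of $G_\tau$ satisfy our restriction. The lower limit follows by symmetry. □

**Final remarks**

Theorems 1.2 and 1.3 settle the polynomial orders, but they leave open the correct power of the logarithm; we do not claim that $4d+5$ is optimal. We also do not know whether the comparison with a Gaussian field of the same covariance in Theorem 1.1 survives when $f_X$ has zeros. Theorem 1.2 requires only $f_X(0)\neq0$.
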